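\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Saff}{\mathcal{S}^{aff}_{\le 2}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\Large\bf The monodromy of periodic time-dependent generalized harmonic oscillators beyond quadratic potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Unterberger classified the time-periodic Schr\"odinger operators on the line with at most quadratic potential under the Schr\"odinger-Virasoro group, and computed their monodromy operators. We determine, on every orbit, the spectral types that occur when a time-periodic symbol $W$ vanishing at infinity is added to the potential. No smallness, rate of decay or arithmetic condition is assumed. On the non-elliptic orbits the monodromy is that of the quadratic model, up to bound states. These are absent for all $W$ on exactly two families of orbits. On the elliptic orbits with irrational frequency, the spectrum is always singular. It is purely singular continuous for generic $W$, and pure point for a dense set of $W$. In particular, every non-resonant harmonic oscillator is destabilized by arbitrarily small, smooth, compactly supported periodic potentials.
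\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Schr\"odinger-Virasoro group SV is made up of time reparametrizations, time-dependent translations and time-dependent phases \cite{RU}. It acts on Schr\"odinger operators with $2\pi$-periodic potential, and preserves the space $\Saff$ of operators
\begin{equation}
D=-2i\partial_t-\partial_x^2+V,\qquad V=V_2(t)x^2+V_1(t)x+V_0(t).
\end{equation}
The classical flow of such an operator over one period is an area-preserving affine map $\Phi$ of the plane. Its linear part $M$ is the monodromy matrix of the Hill equation $\ddot x+V_2x=0$.

Building on Kirillov's work \cite{Kir}, Unterberger \cite{U} classified the orbits in $\Saff$. He showed that the monodromy operator $U_0$, i.e.\ the quantum evolution over one period, is the multiplication by an explicit phase in the spectral representation of a model operator. Thus $U_0$ is pure point if $\Phi$ is conjugate to a rotation. In all other cases it is unitarily equivalent to
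\[
\mathcal M:\ f(k)\mapsto e^{ik}f(k)\quad\text{on } L^2(\R),
\]
which has Lebesgue spectrum of infinite multiplicity. The alternative between pure point and absolutely continuous spectrum for quadratic Hamiltonians goes back to Hagedorn, Loss and Slawny \cite{HLS}.

These computations use the exact solvability of the equation. Our aim is to remove the hypothesis that the potential is at most quadratic. We consider $D+2W$, where $W$ belongs to the Fr\'echet space $\W$ of real, smooth, time-periodic functions such that
\begin{equation}\label{W}
\langle x\rangle^k\partial_t^j\partial_x^kW(t,x)\to0\quad(|x|\to\infty)\quad\text{uniformly in } t,\qquad j,k\ge0 .
\end{equation}
This class is SV-invariant. Let $U_W$ be the monodromy operator of $D+2W$.

\st{Main Theorem.}{\em Let $D\in\Saff$.
\begin{enumerate}
\item If $\Phi$ is conjugate to a rotation of finite order, then $U_W$ is pure point for every $W\in\W$.
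\item Let $\Phi$ be conjugate to a rotation of infinite order. For every $W\in\W$, the spectrum of $U_W$ is the whole circle and has no absolutely continuous part. It is purely singular continuous for $W$ in a dense $G_\delta$ subset of $\W$, which contains arbitrarily small compactly supported potentials. It is pure point for $W$ in a dense subset of $\W$.
\item In all other cases $U_W\simeq\mathcal M\oplus U_{pp}$ for every $W\in\W$, with $U_{pp}$ pure point. If $|\Tr M|>2$, or if $\Phi$ has no fixed point, $U_{pp}$ has finite rank. Otherwise, away from two points of the circle, its eigenvalues have finite multiplicity and do not accumulate.
\item In case 3, $U_W\simeq U_0$ for all $W\in\W$ if and only if the orbit of $D$ contains a repulsor $V=-a^2x^2+\gamma$ ($a>0$) or a Stark potential $V=-2bx+\gamma$ ($b\ne0$). On every other orbit, each point of the circle is an eigenvalue of $U_W$ for some compactly supported $W\in\W$.
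\end{enumerate}}

Part 1 is due to Enss and Veseli\'c \cite{EV} for decaying potentials, and is included for completeness. Their paper raised the question of the stability of the oscillator at irrational frequencies. After work by Combescure \cite{Com}, pure point spectrum was proved by W.-M. Wang \cite{Wan}, Gr\'ebert and Thomann \cite{GT}, and Z. Wang and Liang \cite{WL}, even for quasi-periodic forcing. In these results the perturbation is small, and the frequency lies in a large set depending on the perturbation. For Diophantine frequencies and large perturbations, Sobolev norms are known to grow more slowly than any power of time \cite{BGMR}. Part 2 shows that the dependence of the good frequencies on the perturbation cannot be removed: no irrational frequency is stable under all small smooth localized perturbations. To our knowledge this is new. So is the density of pure point spectrum at large coupling and at Liouville frequencies.

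Part 3 was known on particular orbits, under various hypotheses on the perturbation. See \cite{Yaj,How,Yok} for the free equation, \cite{Mol} for the Stark case (including absence of bound states), and \cite{GY} for the resonantly forced oscillator. Korotyaev \cite{Kor} and Kawamoto \cite{Kaw} treat periodic magnetic fields, in particular with hyperbolic Hill equation. Part 4 gives a spectral meaning to an orbit invariant that $U_0$ does not detect, namely whether the Hill equation oscillates.

Three kinds of arguments are used.

\smallskip
-- {\em In the elliptic case}, a persistent eigenvalue is made to cross a highly excited quasi-mode, and the two are then coupled by a rapidly oscillating potential. Baire arguments of this general type are due to Gordon \cite{Gor} and to del Rio, Makarov and Simon \cite{DMS}, for rank one perturbations. The density of pure point spectrum follows from the elimination of double resonances, as in \cite{FSW,Wan}. One step of that method suffices here.

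\smallskip
-- {\em In the non-elliptic cases}, the coordinates that normalize $\Phi$ provide either exactly dilated observables or a conjugate operator in the sense of Mourre. We do not use wave operators.

\smallskip
-- {\em Bound states} are excluded by a multiplier in the manner of Lavine \cite{Lav}. They are constructed from the conjugate points of the Hill equation.

\smallskip
The weights in (\ref{W}) cannot simply be dropped, since Pearson's sparse potentials \cite{Pea} give singular continuous spectrum on the free orbit. We do not obtain a criterion deciding the spectral type of an individual $W$ in part 2, and, like \cite{U}, we work in one space dimension.

Section 1 recalls the action of SV and the normal forms. Section 2 proves parts 1 and 2, section 3 proves part 3, and section 4 proves part 4.

\medskip
{\em Notation:} $\T=\R/2\pi\Z$, $p=-i\partial_x$ and $\langle x\rangle=(1+x^2)^{1/2}$. Scalar products are antilinear in the first argument. The sign $\simeq$ denotes unitary equivalence, and $\one_\Omega(U)$ is a spectral projection. The space of $W\in\W$ vanishing for $|x|\ge R$ is $\W_R$. A {\em trigonometric polynomial} is a function with finitely many Fourier modes in $t$. Compactly supported trigonometric polynomials are dense in $\W$, and those in $\W_R$ are dense in $\W_R$.

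\section{The Schr\"odinger-Virasoro group and its action on perturbed operators}

Set $H_0(t)=\frac12(p^2+V)$. The equation $(D+2W)u=0$ reads $i\partial_tu=(H_0+W)u$. We write $U_W(t,s)$ for its propagator, so that $U_W=U_W(2\pi,0)$. Let $\Phi_{t,s}$ be the classical flow of $H_0$, so that $\Phi=\Phi_{2\pi,0}$.

We recall the standard properties of the metaplectic propagator $U_0(t,s)$. It acts on the Schwartz space $\mathcal S(\R)$, smoothly in $(t,s)$. For every affine function $\ell(x,p)$,
\begin{equation}\label{egorov}
U_0(t,s)^*\,\ell\,U_0(t,s)=\ell\circ\Phi_{t,s}.
\end{equation}
In particular
\begin{equation}\label{abc}
U_0(t,s)^*xU_0(t,s)=\alpha(t,s)x+\beta(t,s)p+c(t,s).
\end{equation}
Here $\alpha(\cdot,s)$ and $\beta(\cdot,s)$ solve the Hill equation with data $(1,0)$ and $(0,1)$ at time $s$, and $\beta(t,s)=-\beta(s,t)$. If $\beta(t,s)\ne0$, Mehler's formula gives
\begin{equation}\label{disp}
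\|U_0(t,s)\|_{L^1\to L^\infty}=(2\pi|\beta(t,s)|)^{-1/2}.
\end{equation}
With $q(t)=U_0(t,0)^*xU_0(t,0)$, one has
\begin{equation}\label{dyson}
U_W=U_0S,\qquad S=\sum_{n\ge0}(-i)^n\!\!\int_{2\pi>t_1>\dots>t_n>0}\!\! W(t_1,q(t_1))\cdots W(t_n,q(t_n))\,dt .
\end{equation}
As all derivatives of $W$ are bounded, $U_W(t,s)$ also preserves $\mathcal S(\R)$.

\st{Definition 1.1.}{\em The operator $D$ is {\em elliptic} if $\Phi$ is conjugate to a rotation, i.e.\ if $|\Tr M|<2$, $M=-\Id$ or $\Phi=\Id$. It is {\em hyperbolic} if $|\Tr M|>2$, and {\em unipotent} in the remaining cases. A unipotent operator is {\em resonant} if $\Phi$ has no fixed point. Finally, $D$ is {\em oscillating} if the real solutions of its Hill equation have infinitely many zeros.}

\st{Proposition 1.2} (see \cite{U}, Propositions 1.3 and 1.5). {\em The elements of SV act on wave functions by
\[
\tilde u(t,x)=\phi'(t)^{1/4}e^{iQ(t,x)}u\big(\phi(t),\sqrt{\phi'(t)}\,x+a(t)\big).
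\]
Here $\phi\in\mathrm{Diff}_+(\T)$, $a$ is periodic, and $Q$ is real, periodic, and at most quadratic in $x$. Solutions of $D+2W$ are mapped onto solutions of $\tilde D+2\tilde W$, where $\tilde D\in\Saff$ and $\tilde W=\phi'\,W(\phi,\sqrt{\phi'}x+a)$.

A reparametrization replaces $V_2$ by $\phi'^2V_2\circ\phi+\frac12\Theta(\phi)$, where $\Theta$ is the Schwarzian derivative. A translation replaces $V_1$ by $V_1+2(\ddot a+V_2a)$. A phase adds to $V_0$ the derivative of an arbitrary periodic function.}

\medskip
The map $u\mapsto\tilde u$ is unitary at each time, so the two monodromy operators are unitarily equivalent. The map $W\mapsto\tilde W$ is a linear homeomorphism of $\W$ preserving compactness of the support. The types of Definition 1.1 are also preserved. Hence the Main Theorem may be proved on any representative of an orbit.

\st{Lemma 1.3} (compare \cite{Kir} and \cite{U}, section 2.4). {\em An elliptic orbit contains a potential $\omega^2x^2+\gamma$ with $\omega>0$. A non-oscillating orbit contains one of the potentials $-a^2x^2+\gamma$ ($a>0$), $-2bx+\gamma$ ($b\neq0$), or $\gamma$.}

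\st{Proof.} If $|\Tr M|<2$ or $M=\pm\Id$, set $\xi=|\psi|^2$, where $\psi$ is a Floquet solution of the Hill equation with independent real and imaginary parts. If $D$ is non-oscillating, the multipliers are positive and the real Floquet solutions have no zero. Then set $\xi=\psi_+\psi_-$, the product of positive Floquet solutions with inverse multipliers (possibly $\psi_+=\psi_-$).

In both cases $\xi$ is positive and periodic, and $\frac12\xi'''+2V_2\xi'+V_2'\xi=0$. Under reparametrizations $\xi$ transforms as a vector field, so it can be made constant. Then $V_2$ is constant, positive in the first case and non-positive in the second.

If $\Phi$ has a fixed point, the translation along the corresponding periodic trajectory removes $V_1$. The only other possibility here is $V_2=0$, and then a translation replaces $V_1$ by its mean. Finally, a phase replaces $V_0$ by its mean. \eop

The Stark orbits have to be added to the list of \cite{U}, Theorem 2.4.3. We shall not use that list.

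\st{Lemma 1.4.}{\em For $W\in\W$, the operator $U_W-U_0$ is compact.}

\st{Proof.} Let $\zeta(x)=\sup_t|W(t,x)|$ and $B=\int_0^{2\pi}\zeta(q(t))^2dt$. For almost all $(t,s)$, the commutator $[q(t),q(s)]=-i\beta(t,s)$ is not zero. Then $\zeta(q(t))\zeta(q(s))$ is compact, since $\zeta$ vanishes at infinity. If $f_j\rightharpoonup0$, dominated convergence therefore gives $B^2f_j\to0$. Hence $B$ is compact. By Duhamel's formula,
\[
\|(U_W-U_0)f_j\|^2\le2\pi\langle f_j,Bf_j\rangle\to0 .
\]
\eop

\section{Monodromy of perturbed harmonic oscillators (elliptic case)}

The constant $\gamma$ only rotates the spectrum, so we take $H_0=\frac12(p^2+\omega^2x^2-\omega)$. Then $H_0h_n=\omega nh_n$, where the $h_n$ are the normalized Hermite functions. The map $\Phi$ has finite order if and only if $\omega$ is rational.

\subsection{Absence of absolutely continuous spectrum}

The idea of the next proof, approximate invariance in trace norm, is that of Voiculescu \cite{Voi}.

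\st{Theorem 2.1.1.}{\em For all $\omega>0$ and $W\in\W$, $U_W$ has no absolutely continuous spectrum. It is pure point if $\omega$ is rational. Its spectrum is the whole circle if $\omega$ is irrational.}

\st{Proof.} By Lemma 1.4, the essential spectrum of $U=U_W$ is that of $U_0=e^{-2\pi iH_0}$. This is a finite set if $\omega$ is rational, and the circle otherwise. The last two assertions follow.

Let $H(t)=H_0+W(t)$ and $A_\tau(t)=e^{-\tau H(t)}$, $0<\tau\le1$. Since $A_\tau(t)$ commutes with $H(t)$,
\[
U^*A_\tau(0)U-A_\tau(0)=\int_0^{2\pi}U_W(t,0)^*\dot A_\tau(t)U_W(t,0)\,dt,\qquad
\dot A_\tau=-\int_0^\tau e^{-sH}\dot We^{-(\tau-s)H}ds.
\]
Given $\eps>0$, choose $R$ such that $|\dot W|\le\eps$ for $|x|>R$. One of $s$, $\tau-s$ is at least $\tau/2$, and $\Tr\,e^{-\tau H/2}\le C/\tau$. So the region $|x|>R$ contributes at most $C\eps$ to the trace norm of $\dot A_\tau$.

By the Feynman-Kac formula, the kernel of $e^{-2sH}$ is bounded by $Cs^{-1/2}$. Hence $\one_{|x|\le R}e^{-sH}$ has Hilbert-Schmidt norm at most $CR^{1/2}s^{-1/4}$. The region $|x|\le R$ thus contributes at most
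\[
CR\int_0^\tau s^{-1/4}(\tau-s)^{-1/4}ds=C'R\,\tau^{1/2}.
\]
It follows that $U^*A_\tau(0)U-A_\tau(0)\to0$ in trace norm as $\tau\to0$.

Suppose that the spectral measure of $f$ has a bounded density. Then $X=\sum_{j\ge0}|U^jf\rangle\langle U^jf|$ is bounded, and $X-UXU^*=|f\rangle\langle f|$. Therefore
\[
\langle f,A_\tau(0)f\rangle=\Tr\big[(A_\tau(0)-U^*A_\tau(0)U)X\big]\to0 .
\]
The left-hand side tends to $\|f\|^2$, so $f=0$. Such vectors are dense in the absolutely continuous subspace. \eop

\subsection{Generic absence of eigenvalues}

For the rest of section 2, $\omega$ is irrational. We use the quasi-energy operator
\[
K_W=-i\partial_t+H_0+W\quad\text{on }\mathfrak H=L^2(\T\times\R).
\]
One has $e^{-2\pi iK_W}\simeq\Id\otimes U_W$ \cite{Yaj,How}. So $K_W$ has an eigenvalue, resp.\ is pure point, if and only if $U_W$ has, resp.\ is. The operator $K_0$ has the simple eigenvalues $k+\omega n$, with eigenvectors $e_{k,n}=(2\pi)^{-1/2}e^{ikt}h_n$. Set
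\[
\chi=\langle x\rangle^{-1},\qquad
\delta_L=\tfrac13\min\{|j+\omega l|:\ (j,l)\in\Z^2\setminus\{0\},\ |j|\le L\}>0 .
\]

We need two classical facts (\cite{Sze}, section 8.22). First, $|h_n(x)|\le Cn^{-1/4}$ for $|x|\le c\sqrt n$, so that $\|\chi h_n\|^2\le C\langle n\rangle^{-1/2}$. Second, for even $n$ and a suitable sign of $h_n$,
\begin{equation}\label{herm}
n^{1/4}h_n(x)=c_\omega\cos(\kappa_nx)+o(1),\qquad\kappa_n=\sqrt{\omega(2n+1)},\quad c_\omega>0,
\end{equation}
uniformly on compact sets. Summing the first bound gives, for real $z$ and $\delta>0$,
\begin{equation}\label{sums}
\sum_{n:\,|\omega n-z|\ge\delta}\frac{\|\chi h_n\|^2}{|\omega n-z|}\le C_\delta\langle z\rangle^{-1/3},\qquad
\|\chi(H_0-z-i)^{-1}\|^2\le C\langle z\rangle^{-1/2}.
\end{equation}
Indeed the first sum is $O(\langle z\rangle^{-1/2}\log(2+|z|))$.

\st{Lemma 2.2.1 (quasi-modes).}{\em Fix $J,d\ge1$ and $C_0>0$. Let $E_n=k_n+\omega n$, $k_n\in\Z$, stay bounded as $n\to\infty$, and set $e=e_{k_n,n}$. Let $W$ be a real trigonometric polynomial of degree at most $d$ with $|W|\le C_0\chi^2$, and let $|E-E_n|\le\delta_{Jd}$. Then there exist $v\in\mathrm{Dom}\,K_0$ and a real number $\mu_n(E,W)$, continuous in $(E,W)$, such that
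\[
|\mu_n-(E_n-E)|\le Cn^{-1/2},\quad\|\chi(v-e)\|\le Cn^{-7/12},\quad\|(K_W-E)v-\mu_ne\|\le Cn^{-J/3}.
\]
The constant $C$ does not depend on $n$, $E$, $W$.}

\st{Proof.} Let $\Pi$ project onto the span of the $e_{k,m}$ with $|k-k_n|\le Jd$ and $(k,m)\ne(k_n,n)$. For these indices, $|k+\omega m-E|\ge\delta_{Jd}$. By (\ref{sums}), the self-adjoint operator $G=\Pi(K_0-E)^{-1}\Pi$ satisfies $\|\chi G\chi\|\le Cn^{-1/3}$. Set
\[
v=\sum_{j=0}^J(-GW)^je,\qquad\mu_n=E_n-E+\sum_{j=0}^{J-1}\langle e,W(-GW)^je\rangle .
\]
For $j<J$, the time frequencies of $g=W(-GW)^je$ lie within $Jd$ of $k_n$. Hence $(K_0-E)Gg=g-\langle e,g\rangle e$. Summing over $j$,
\[
(K_W-E)v=\mu_ne+W(-GW)^Je .
\]
The three bounds follow on writing $W=\chi B\chi$ with $|B|\le C_0$, since $\|\chi e\|\le Cn^{-1/4}$. \eop

\st{Theorem 2.2.2.}{\em Let $X=\W$, or $X=\W_R$ with $R>0$. The set of $W\in X$ for which $U_W$ has no eigenvalue is a dense $G_\delta$ subset of $X$. For these $W$, the spectrum of $U_W$ is purely singular continuous.}

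\st{Proof.} {\em Step 1: reduction to a ball.} Let $\Omega=\T\times\R$ if $X=\W$, and $\Omega=\T\times(-R,R)$ if $X=\W_R$. No eigenvector of $K_W$, $W\in X$, vanishes on $\Omega$. Otherwise it would be an eigenvector of $K_0$, hence a multiple of some $e_{k,n}$, and these do not vanish on $\Omega$.

Let $g\in\mathfrak H$ be non-zero on $\Omega$. Choose real $\theta,P\in C_c^\infty(\Omega)$, with $P$ independent of $t$, such that $\langle\theta,g\rangle\ne0$ and $\langle g,Pg\rangle\neq0$. Let $\mathcal B$ be a closed ball centred at $g$, so small that for all $u,u'\in\mathcal B$
\begin{equation}\label{ball}
|\langle u,u'\rangle|\ge\tfrac12\|g\|^2,\qquad\langle u,Pu'\rangle\ne0,\qquad\|\theta\|\,\|u-g\|\le\tfrac18|\langle\theta,g\rangle| .
\end{equation}
Countably many such balls cover all vectors that are non-zero on $\Omega$. By Baire's theorem, it suffices to show that
\[
\mathcal A=\{W\in X:\ K_W\text{ has an eigenvector in }\mathcal B\}
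\]
is closed and has empty interior.

Let $u,u'\in\mathcal B$ be eigenvectors of $K_W,K_{W'}$ with eigenvalues $\lambda,\lambda'$. Then
\begin{equation}\label{FH}
(\lambda'-\lambda)\langle u,u'\rangle=\langle u,(W'-W)u'\rangle .
\end{equation}
So the eigenvalue is a well-defined function $\lambda(W)$ on $\mathcal A$, Lipschitz for the sup norm. Since $\mathcal B$ is weakly compact, it follows that $\mathcal A$ is closed.

{\em Step 2: a crossing.} Suppose that $\mathcal A$ has an interior point. We may take it to be a compactly supported trigonometric polynomial $W_0$, of degree at most $d$. If $X=\W$, choose $R$ such that $W_0,\theta,P\in\W_R$. There are $m\in\N$ and $r>0$ such that $W_0+Z\in\mathcal A$ whenever $Z\in\W_R$ and $\|Z\|_{C^m}\le r$.

Set $J=3m+6$ and $W_s=W_0+sP$. Fix $s_0>0$ so small that $\|s_0P\|_{C^m}\le r/2$ and $|\lambda(W_s)-\lambda(W_0)|\le\delta_{Jd}/4$ on $[0,s_0]$. By (\ref{ball}) and (\ref{FH}), $\lambda(W_{s_0})\ne\lambda(W_0)$. Let $E^*$ be the midpoint of these two numbers.

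Since $\omega$ is irrational, there are even integers $n\to\infty$ and integers $k_n$ with $E_n=k_n+\omega n\to E^*$. Set
\[
Z_n=n^{-m-1}\theta(t,x)\cos(k_nt)\cos(\kappa_nx).
\]
Then $\|Z_n\|_{C^m}=O(1/n)$. So $\lambda_n(s)=\lambda(W_s+Z_n)$ is defined on $[0,s_0]$ for large $n$, and it tends uniformly to $\lambda(W_s)$. Lemma 2.2.1 therefore applies to $W=W_s$ and $E=\lambda_n(s)$. The continuous function $s\mapsto\mu_n(\lambda_n(s),W_s)$ tends uniformly to $E^*-\lambda(W_s)$, which has opposite signs at $0$ and $s_0$. Hence, for large $n$, it vanishes at some point $s_n$.

{\em Step 3: the contradiction.} Let $v_n$ be the quasi-mode at $s=s_n$, and let $u_n\in\mathcal B$ be an eigenvector of $K_{W_{s_n}+Z_n}$. Then
\begin{equation}\label{small}
0=\big\langle(K_{W_{s_n}}+Z_n-\lambda_n(s_n))v_n,u_n\big\rangle=\langle Z_nv_n,u_n\rangle+O(n^{-m-2}).
\end{equation}
On the other hand, Lemma 2.2.1 and (\ref{herm}) give, in the norm of $\mathfrak H$,
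\[
n^{m+5/4}Z_nv_n=(2\pi)^{-1/2}c_\omega\,b_n+o(1),\qquad b_n=\theta\,e^{ik_nt}\cos(k_nt)\cos^2(\kappa_nx).
\]
We have $\|b_n\|\le\|\theta\|$, and $b_n\rightharpoonup\theta/4$ by the Riemann-Lebesgue lemma. By (\ref{ball}),
\[
|\langle b_n,u_n\rangle|\ge\tfrac18|\langle\theta,g\rangle|-o(1).
\]
Thus $|\langle Z_nv_n,u_n\rangle|\ge cn^{-m-5/4}$ with $c>0$, which contradicts (\ref{small}). The last assertion of the theorem follows from Theorem 2.1.1. \eop

For such $W$, no non-zero orbit of $U_W$ is precompact. Hence $\sup_j\|(1+H_0)^\sigma U_W^jf\|=\infty$ for every $f\ne0$ and every $\sigma>0$.

\subsection{Pure point spectrum for almost every coupling}

\st{Theorem 2.3.1.}{\em Let $W_0\in\W$ be a trigonometric polynomial with $W_0=O(\chi^2)$, of arbitrary size. Then $U_{W_0+s\chi^2}$ is pure point for almost every $s\in\R$. In particular, $U_W$ is pure point for a dense set of $W\in\W$.}

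\st{Proof.} It suffices to treat $s\in[0,1]$ and the spectrum of $K=K_{W_0+s\chi^2}$ in a bounded open interval $I$. Let $d\ge1$ bound the degree of $W_0$, and write $u=\sum u_ke^{ikt}$. Then
\[
(Ku)_k=(H_0+k)u_k+\sum_{|j|\le d}\chi B_j\chi\,u_{k-j},
\]
with bounded functions $B_j$. For a finite interval $\Lambda\subset\Z$, let $K^\Lambda$ be the compression of $K$ to the frequencies in $\Lambda$. It is bounded below and has compact resolvent.

Set $L=34d$ and $L'=4L+3$. For large $|k|$, put $N=\lfloor|k|^{1/3}\rfloor$. Call a pair of intervals $(\Lambda,\Lambda')$ {\em admissible for $k$} if:
\begin{itemize}
\item the endpoints of $\Lambda$ are within $L'$ of $-N$ and $N$ respectively;
\item $k\in\Lambda'\subset[k-L',k+L']$.
\end{itemize}
The number of admissible pairs is bounded independently of $k$.

{\em Step 1: for almost every $s$ and all large $|k|$, no admissible pair has eigenvalues $\lambda\in\sigma(K^\Lambda)\cap I$, $\lambda'\in\sigma(K^{\Lambda'})\cap I$ with $|\lambda-\lambda'|\le|k|^{-3}$.}

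Arrange the eigenvalues in increasing order. They are Lipschitz functions of $s$. Their derivative is almost everywhere $\|\chi\varphi\|^2\in[0,1]$, for some normalized eigenvector $\varphi$. Those which meet $I$ thus stay in a fixed bounded interval for all $s\in[0,1]$. By comparison with $K_0$, there are $O(N)$ of them for $\Lambda$, and $O(1)$ for $\Lambda'$.

For $\Lambda$, we have $\langle\varphi,H_0\varphi\rangle\le CN$, so $\|\langle x\rangle\varphi\|^2\le CN$. Since $1\le\|\chi\varphi\|\,\|\langle x\rangle\varphi\|$, the derivative is at least $c|k|^{-1/3}$. For $\Lambda'$, we have $\|(K_0-i)\varphi\|\le C$. By (\ref{sums}), the derivative is at most $C|k|^{-1/2}$.

So for large $|k|$, each difference $\lambda-\lambda'$ increases at a rate at least $c'|k|^{-1/3}$. The set of $s$ excluded for a given $k$ therefore has measure at most $C|k|^{1/3+1/3-3}$. This is summable, and the Borel-Cantelli lemma concludes Step 1. Fix $s$ for which its conclusion holds.

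{\em Step 2: cutting generalized eigenfunctions.} Let $T$ multiply $u_k$ by $\langle k\rangle^{-1}$. Then $T(K_0-i)^{-1}$ is Hilbert-Schmidt, and hence so is $T(K-i)^{-1}$. By the generalized eigenfunction expansion \cite{PSW}, the spectral measure of $K$ is carried by the $E$ for which $Ku=Eu$ has a non-zero solution with $Tu\in\mathfrak H$. Fix such $E\in I$ and $u$. Then $\|u_k\|\le C\langle k\rangle$.

Call $k$ {\em singular} if $\mathrm{dist}(E-k,\omega\N)<\delta_{4L+2}$. At a non-singular $k$, the equation and (\ref{sums}) give
\begin{equation}\label{contr}
\|\chi u_k\|\le C\langle k\rangle^{-1/3}\max_{|j|\le d}\|\chi u_{k-j}\| .
\end{equation}
By the definition of $\delta_{4L+2}$, two singular integers are more than $4L+2$ apart. So any $L'$ consecutive integers contain a {\em cut}, by which we mean an integer $c$ such that $[c-L,c+L]$ has no singular point. Applying (\ref{contr}) $33$ times, we get $\|\chi u_k\|\le C\langle c\rangle^{-10}$ for $|k-c|\le d$. Consequently, if the endpoints $c_1,c_2$ of $\Lambda$ are cuts,
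\begin{equation}\label{cut}
\|(K^\Lambda-E)\one_\Lambda u\|\le C\big(\langle c_1\rangle^{-10}+\langle c_2\rangle^{-10}\big).
\end{equation}

{\em Step 3: conclusion.} For large $|k|$, choose an admissible pair whose four endpoints are cuts. The norm of $\one_\Lambda u$ is bounded below, so (\ref{cut}) gives $\mathrm{dist}(E,\sigma(K^\Lambda))\le C|k|^{-10/3}$. If $\|u_k\|\ge|k|^{-1}$, it also gives $\mathrm{dist}(E,\sigma(K^{\Lambda'}))\le C|k|^{-9}$. This contradicts Step 1.

Hence $\|u_k\|<|k|^{-1}$ for large $|k|$. So $u\in\mathfrak H$, and $E$ is an eigenvalue. The spectral measure on $I$ is therefore carried by a countable set. \eop

\section{Monodromy of perturbed operators of hyperbolic and unipotent type}

We shall use the following notation. For a self-adjoint operator $A$, a bounded operator $B$ is in $C^j(A)$ if $s\mapsto e^{-isA}Be^{isA}$ is strongly $C^j$. Equivalently, its first $j$ commutators with $A$ are bounded. Suppose that the operators $W(t,q(t))$, $0\le t\le2\pi$, belong to $C^j(A)$ with uniformly bounded commutators. Then $S\in C^j(A)$, by the Leibniz rule applied to (\ref{dyson}).

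\subsection{Hyperbolic type}

Only the boundedness of $W$ and $\partial_xW$ is used in this paragraph.

\st{Theorem 3.1.1.}{\em Let $D$ be hyperbolic. There is a finite-dimensional $U_W$-invariant subspace $\mathcal F\subset\mathrm{Dom}\,x\cap\mathrm{Dom}\,p$ such that $U_W|_{\mathcal F^\perp}\simeq\mathcal M$. If $W=0$, then $\mathcal F=0$.}

\st{Proof.} Write $U=U_W$. There are real affine functions $\ell_\pm$, with independent linear parts, such that $\ell_\pm\circ\Phi=\mu^{\pm1}\ell_\pm$, where $\mu$ is real and $|\mu|>1$. The commutator of $\ell_\pm$ with $W(t,q(t))$ is a bounded multiple of $\partial_xW(t,q(t))$. So $S\in C^1(\ell_\pm)$. By (\ref{egorov}),
\[
U^*\ell_+U=\mu\ell_++B_+,\qquad U\ell_-U^*=\mu\ell_-+B_-,
\]
with $B_\pm$ bounded and self-adjoint. Define the self-adjoint operators
\[
L_\pm=\ell_\pm+\sum_{j\ge0}\mu^{-j-1}U^{\mp j}B_\pm U^{\pm j}.
\]
The series converge in norm, and
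\[
U^*L_+U=\mu L_+,\qquad UL_-U^*=\mu L_- .
\]
Hence $U$ shifts the spectral subspaces of $|L_\pm|$ associated with the intervals $[|\mu|^j,|\mu|^{j+1})$, $j\in\Z$. In other words, $U$ is a bilateral shift on $(\ker L_+)^\perp$ and on $(\ker L_-)^\perp$.

The first shift has infinite multiplicity. Indeed, let $C=\|L_+-\ell_+\|$ and $a>C+2$. On the infinite-dimensional range of $\one_{[a-1,a+1]}(\ell_+)$, we have $\|(L_+-a)f\|\le(C+1)\|f\|$. So $\one_{[a-C-2,a+C+2]}(L_+)$ has infinite rank.

Set $\mathcal F=\ker L_+\cap\ker L_-$. Its orthogonal complement is spanned by two absolutely continuous subspaces, one of which carries a shift of infinite multiplicity. Hence $U|_{\mathcal F^\perp}\simeq\mathcal M$. On $\mathcal F$ we have $\|\ell_\pm f\|\le C'\|f\|$, so $\|xf\|+\|pf\|\le C''\|f\|$. By Rellich's theorem, $\dim\mathcal F<\infty$. If $W=0$, then $L_\pm=\ell_\pm$ have no kernel. \eop

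\subsection{Unipotent type}

We rely on the unitary version of Mourre's theorem.

\st{Proposition 3.2.1} (see \cite{FRT}, section 2). {\em Let $U\in C^2(A)$ be unitary, and let $\Theta$ be an open subset of the circle. Suppose that
\[
\one_\Theta(U)(U^*AU-A)\one_\Theta(U)\ge c\,\one_\Theta(U)+K
\]
with $c>0$ and $K$ compact. Then $U$ has no singular continuous spectrum in $\Theta$, and finitely many eigenvalues there, counted with multiplicity. If $\Theta'\subset\Theta$ is closed and contains no eigenvalue, then
\[
\sum_{n\in\Z}\|\langle A\rangle^{-1}U^n\one_{\Theta'}(U)f\|^2\le C\|f\|^2 .
\]}

By Parseval's identity and the Cauchy-Schwarz inequality, the last bound implies
\begin{equation}\label{smooth}
\|\one_\Omega(U)\langle A\rangle^{-1}f\|^2\le C|\Omega|\,\|f\|^2\qquad\text{for all Borel sets }\Omega\subset\Theta'.
\end{equation}

In the non-resonant case, the conjugate operator below is modelled on that of Yokoyama \cite{Yok} for the free equation.

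\st{Lemma 3.2.2.}{\em Let $D$ be unipotent. Then $U_0\simeq\mathcal M$. There are a self-adjoint operator $A$ and a set $\mathcal T$ of at most two points of the circle, empty if $D$ is resonant, with the following properties.
\begin{itemize}
\item[(i)] $U_0\in C^2(A)$. For every closed set $\Theta$ disjoint from $\mathcal T$, the operator $U_0^*AU_0-A$ is bounded below by a positive constant on the range of $\one_\Theta(U_0)$.
\item[(ii)] $S\in C^2(A)$ for every $W\in\W$.
\item[(iii)] There is a sequence $f_j\rightharpoonup0$, with $Af_j$ bounded, whose terms all have the same spectral measure $\nu$ for $U_0$. The measure $\nu$ is equivalent to Lebesgue measure.
\end{itemize}}

\st{Proof.} {\em Resonant case.} Write $\Phi z=Mz+z_0$. As $z_0\notin\mathrm{Ran}(M-\Id)$, there is a linear form $A$ with $A\circ\Phi=A+1$. Thus $U_0^*AU_0=A+1$, which gives (i). It also shows that $U_0$ is a shift, whose wandering subspace is the infinite-dimensional range of $\one_{[0,1)}(A)$. For (iii), take an orthonormal sequence in this subspace. Conjugation by $e^{isA}$ translates $q(t)$ by a bounded multiple of $s$, which gives (ii).

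{\em Non-resonant case.} There are affine canonical coordinates in which $\Phi(y,\eta)=\pm(y+c\eta,\eta)$, with $c\ne0$. By the Stone-von Neumann theorem we may work in $L^2(\R,d\eta)$, with $y=i\partial_\eta$. By (\ref{egorov}) and irreducibility, $U_0=e^{i\gamma}e^{-ic\eta^2/2}$ for some real $\gamma$, composed with $\eta\mapsto-\eta$ if the sign is negative. In both cases $U_0\simeq\mathcal M$. Set
\[
r(\eta)=\frac{\eta}{1+\eta^2},\qquad A=\frac1{2c}(yr+ry),\qquad\mathcal T=\{\pm e^{i\gamma}\}.
\]
The operator $A$ generates the flow of a complete vector field, has $\mathcal S(\R)$ as a core, and commutes with $\eta\mapsto-\eta$. One finds $U_0^*AU_0-A=\eta^2/(1+\eta^2)$. On the range of $\one_\Theta(U_0)$, $|\eta|$ is bounded below. This proves (i).

For (iii), take $\varphi\in C_c^\infty(\R)$ without zero on $[0,2\pi]$, and set
\[
f_j(\eta)=|\eta|^{1/2}\varphi(|c|\eta^2/2-2\pi j),\qquad j\text{ large}.
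\]
The change of variable $\eta\mapsto|c|\eta^2/2$ shows that the spectral measure does not depend on $j$ and has a positive density. Since $r(\eta)=O(1/|\eta|)$, the sequence $Af_j$ is bounded.

For (ii), write $q(t)=q=a_1y+a_2\eta+a_0$. Let $\mathfrak A$ be the algebra generated by $R_\pm=(\eta\pm i)^{-1}$ and by the operators $w(q)$, where $|w^{(k)}(x)|\le C_k\langle x\rangle^{-k}$ for all $k$. Its elements are bounded and preserve $\mathcal S(\R)$. We claim that $[A,\mathfrak A]\subset\mathfrak A$.

We have $r=\frac12(R_++R_-)$ and $cA=yr-\frac i2r'$, with $r'\in\mathfrak A$. For $R=R_\pm$,
\[
c[A,R]=-iR^2r,\qquad[yR,w(q)]=ia_2w'(q)R+i\,a_1yR\,w'(q)R .
\]
Moreover,
\[
a_1yR=(q-a_2\eta-a_0)R=Rq-ia_1R^2-(a_2\eta+a_0)R .
\]
Since $\eta R\in\mathfrak A$ and $xw'(x)$ satisfies the same bounds as $w$, the claim follows. All coefficients are polynomials in $a_0,a_1,a_2$. So the commutators of $W(t,q(t))$ with $A$ are bounded uniformly for $0\le t\le2\pi$. \eop

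\st{Theorem 3.2.3.}{\em Let $D$ be unipotent and $W\in\W$. Then $U_W\simeq\mathcal M\oplus U_{pp}$, with $U_{pp}$ pure point. Every closed set disjoint from $\mathcal T$ contains finitely many eigenvalues, counted with multiplicity.}

\st{Proof.} Write $U=U_W=U_0S$. By Lemma 1.4, $S-\Id$ is compact. Since $S\in C^2(A)$, the commutator $[A,S]$ is a norm limit of the compact operators $is^{-1}(e^{-isA}Se^{isA}-S)$. Hence
\[
U^*AU-A=S^*(U_0^*AU_0-A)S+S^*[A,S]
\]
differs from $U_0^*AU_0-A$ by a compact operator. Also, $\varphi(U)-\varphi(U_0)$ is compact for every continuous $\varphi$. By Lemma 3.2.2 (i), the hypothesis of Proposition 3.2.1 thus holds on every open set whose closure avoids $\mathcal T$. This proves the statement on eigenvalues and excludes singular continuous spectrum.

It remains to see that the absolutely continuous part has infinite multiplicity almost everywhere. Suppose that its multiplicity is at most $m<\infty$ on a set $\Omega$ of positive measure. We may assume that $\Omega$ lies in the interior of a closed arc $\Theta'$ containing no eigenvalue and no point of $\mathcal T$.

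Embed the range of $\one_\Omega(U)$ in $L^2(\Omega;\mathbb C^m)$ by a spectral representation. By (\ref{smooth}), $\one_\Omega(U)\langle A\rangle^{-1}$ is bounded with values in $L^\infty(\Omega;\mathbb C^m)$. It is therefore Hilbert-Schmidt. As $\langle A\rangle f_j\rightharpoonup0$, the spectral measures $\nu_j$ of the $f_j$ for $U$ satisfy $\nu_j(\Omega)\to0$.

But $\nu_j\to\nu$ weakly, because $U^n-U_0^n$ is compact for each $n$. By (\ref{smooth}), the densities of the $\nu_j$ on $\Theta'$ are uniformly bounded. Hence $\nu_j(\Omega)\to\nu(\Omega)>0$, a contradiction. \eop

\section{Bound states and oscillation of the associated Hill equation}

\subsection{The repulsor and Stark orbits}

Let $V=-a^2x^2+\gamma$ or $V=-2bx+\gamma$. In the second case we may assume $b>0$, by reflection. Let $W\in\W$, and write $H=\frac12p^2+Y$ with $Y=\frac12V+W$. Primes denote $x$-derivatives. There are $R,c,C_0>0$ such that $|Y'|\le C_0$ for $|x|\le R$, while for $|x|\ge R$
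\[
-\mathrm{sgn}(x)\,Y'\ge c\quad\text{(repulsor)},\qquad-Y'\ge c\quad\text{(Stark)}.
\]

\st{Lemma 4.1.1.}{\em There is a smooth function $w(x)$, bounded with all its derivatives, such that $w'=e^{2F}$ and
\[
\sigma(t,x):=\tfrac12F''w'-wY'>0\quad\text{everywhere}.
\]}

\st{Proof.} In the Stark case, take $F$ convex on $(-\infty,R+1]$, with $F'=1$ near $-\infty$ and $F''>C_0$ on $[-R,R]$. Set $w=\int_{-\infty}^xe^{2F}$. Then $0<w\le w'/2$ on this half-line.

In the repulsor case, take $F$ even, and convex on $[-R-1,R+1]$, with $F''>2RC_0$ on $[-R,R]$. Set $w=\int_0^xe^{2F}$. Then $|w|\le|x|w'$ on this interval.

In both cases $\sigma>0$ on the region considered, and we may require $F''=0$ near $R+1$. Put $\Gamma=F'(R+1)>0$, $\varrho=w/w'$ and $\varrho_0=\min(\varrho(R+1),1/(2\Gamma))$. For $x\ge R+1$, let $F'$ decrease to $-1$ and then stay constant, keeping $F''\ge-c\varrho_0$. Since $\varrho'=1-2F'\varrho\ge1-2\Gamma\varrho$, we have $\varrho\ge\varrho_0$ there. Hence $\sigma/w'\ge c\varrho_0/2$. Finally, $e^{2F}$ decays exponentially at both ends, so $w$ and its derivatives are bounded. \eop

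\st{Theorem 4.1.2.}{\em On the repulsor and Stark orbits, $U_W$ has no eigenvalue, for any $W\in\W$.}

\st{Proof.} Let $A=\frac12(wp+pw)$. For $v\in\mathcal S(\R)$, an integration by parts gives
\begin{align*}
\langle v,i[H,A]v\rangle&=\int w'|v'|^2-\big(\tfrac14w'''+wY'\big)|v|^2\,dx\\
&=\int|(e^Fv)'|^2+\sigma|v|^2\,dx .
\end{align*}
Let $\mathcal E=\mathrm{Dom}\,x\cap\mathrm{Dom}\,p$ in the repulsor case, and $\mathcal E=H^1(\R)$ in the Stark case. By (\ref{egorov}) and Duhamel's formula, $U_W(t,s)$ acts strongly continuously on $\mathcal E$.

Suppose that $v,g\in C([0,2\pi];\mathcal E)$ satisfy $i\dot v=Hv+g$. Differentiating $\langle v,Av\rangle$, we get
\begin{equation}\label{vir}
\int_0^{2\pi}\!\!\int\sigma|v|^2\,dx\,dt\le\big[\langle v,Av\rangle\big]_0^{2\pi}+C\int_0^{2\pi}\|v\|\,\|g\|_{H^1}dt .
\end{equation}
This is checked for Schwartz data and extends by density.

Now let $u(t)=U_W(t,0)f$, where $f$ is an eigenvector of $U_W$. In the repulsor case, $f\in\mathcal E$ by Theorem 3.1.1. Take $v=u$ and $g=0$ in (\ref{vir}). The boundary term vanishes, so $u=0$.

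In the Stark case, take $v=J_\eps u$ with $J_\eps=(1+\eps^2p^2)^{-1}$. The boundary term vanishes again, and
\[
g=[J_\eps,Y]u=i\eps^2J_\eps(pY'+Y'p)J_\eps u .
\]
Since $Y'$ and $Y''$ are bounded, $[J_\eps,Y]$ is uniformly bounded from $L^2$ to $H^1$, and has norm $O(\eps)$ on $H^1$. So $\|g(t)\|_{H^1}\to0$ boundedly as $\eps\to0$. Fatou's lemma in (\ref{vir}) gives $u=0$. \eop

\subsection{The oscillating orbits}

Let $D$ be oscillating, and set $\mathcal L=\partial_t+iH_0(t)$. We first solve $\mathcal Lu=0$ on two half-lines. We then join the two solutions by adjusting the potential in between.

\st{Lemma 4.2.1.}{\em There is $R\ge3$ with the following property. For every large enough real $k$, there are smooth solutions $u_\pm$ of $\mathcal Lu=0$ on neighbourhoods of $\{\pm x\ge R\}$, rapidly decreasing with all derivatives, such that $e^{-ikt}u_\pm$ is periodic in $t$ and has positive real part near $x=\pm R$.}

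\st{Proof.} Let $t_*$ be the last zero of $\beta(t,\cdot)$ before $t$. It exists by Sturm's separation theorem and periodicity. It is a smooth function of $t$, and $(t+2\pi)_*=t_*+2\pi$.

We have $\beta(t,t_*)=0$ and $\partial_t\beta(t,s)|_{s=t_*}<0$. So the Wronskian identity gives $\alpha(t,t_*)<0$. Set $R=3+\max_t|c(t,t_*)|$. By (\ref{abc}), $U_0(t,t_*)$ maps functions supported in $\{x\ge0\}$ to functions supported in $\{x\le R-3\}$.

For $f\in C^\infty(\R;\mathcal S(\R))$, define
\[
(Tf)(t)=\int_{t_*}^tU_0(t,s)f(s)\,ds,\qquad\text{so that}\quad\mathcal LTf=f-\frac{dt_*}{dt}\,U_0(t,t_*)f(t_*).
\]
If $f$ is supported in $\{x\ge0\}$, then $\mathcal LTf=f$ for $x>R-3$. The operator $T$ commutes with the time translation by $2\pi$. The zeros of $\beta(t,\cdot)$ being simple, (\ref{disp}) gives
\[
\|Tf\|_{L^\infty}\le C\sup_s\|f(s)\|_{L^1}.
\]

Let $\kappa=\sqrt{2k}$ and $v=e^{ikt-\kappa(x-R)}$, so that $\mathcal Lv=\frac i2Vv$. Choose a smooth $\zeta$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Set
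\[
f=\tfrac i2\zeta(\kappa(x-R))Vv,\qquad u_+=v-Tf .
\]
Then $\mathcal Lu_+=0$ for $x>R-1/\kappa$. Since $\|f(s)\|_{L^1}=O(1/\kappa)$, we have $e^{-ikt}u_+=e^{-\kappa(x-R)}+O(1/\kappa)$. The solution $u_-$ is obtained symmetrically. \eop

\st{Theorem 4.2.2.}{\em Let $D$ be oscillating and $|z|=1$. Then $z$ is an eigenvalue of $U_W$ for some compactly supported $W\in\W$.}

\st{Proof.} Choose a large $k$ with $e^{2\pi ik}=z$. Near $x=\pm R$, write $u_\pm=|u_\pm|e^{i(kt+\varphi_\pm)}$, with $\varphi_\pm$ real, smooth and periodic.

We use Madelung's form of the equation. Let $m,\varphi$ be real and smooth, with $m_x>0$ and
\begin{equation}\label{mad}
\varphi_x=-m_t/m_x .
\end{equation}
Then $u=\sqrt{m_x}\,e^{i(kt+\varphi)}$ satisfies the continuity equation. This means exactly that $W=(i\partial_tu-H_0u)/u$ is real.

For a constant $\Lambda$, set
\[
m_-=\int_{-\infty}^x|u_-|^2,\qquad m_+=2\Lambda-\int_x^\infty|u_+|^2 .
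\]
By conservation of mass, $(m_\pm,\varphi_\pm)$ satisfy (\ref{mad}) near $x=\pm R$. If $\Lambda$ is large, there is a smooth function $m$ on $\T\times[-R,R]$ with $m_x>0$, equal to $m_\pm$ near $\pm R$ and to $\Lambda+x$ for $|x|\le1$. To obtain it, interpolate the density $m_x$, then adjust its integrals over $[-R,-1]$ and $[1,R]$ by adding positive bumps.

Define $\varphi$ by (\ref{mad}) and $\varphi(t,-R)=\varphi_-(t,-R)$. Then $u=u_-$ near $-R$. We also have $u=u_+$ near $R$, provided the smooth periodic function
\[
\Delta(t)=\varphi_+(t,R)-\varphi_-(t,-R)+\int_{-R}^R\frac{m_t}{m_x}\,dx
\]
takes its values in $2\pi\Z$. We arrange this by changing $m$ on $|x|<1$.

Fix a real $\psi\in C_c^\infty(-1,1)$ with $\int\psi=0$ and $\int\psi'^2=1$, and an integer $j$ with $2\pi j>\max\Delta$. For a large integer $N$, set
\[
r(t)=\sqrt{(2\pi j-\Delta(t))/N},\qquad X(t,y)=y+r(t)\big(\psi'(y)\cos Nt+\psi(y)\sin Nt\big).
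\]
Then $X(t,\cdot)$ is a diffeomorphism of $[-1,1]$, equal to the identity near the endpoints. Redefine $m$ on $|x|\le1$ by $m(t,X(t,y))=\Lambda+y$. The contribution of $[-1,1]$ to $\Delta$, which was zero, becomes
\[
-\int_{-1}^1X_tX_y\,dy=Nr(t)^2 .
\]
So the new function $\Delta$ is identically $2\pi j$.

The functions $u_-$, $u$, $u_+$ now fit together into an element of $C^\infty(\R;\mathcal S(\R))$, which is multiplied by $z$ after one period. It solves the equation with a real, smooth, periodic potential $W$ supported in $|x|\le R$. \eop

\st{Proof of the Main Theorem.} Parts 1 and 2 follow from Lemma 1.3 and Theorems 2.1.1, 2.2.2 and 2.3.1. Part 3 is Theorems 3.1.1 and 3.2.3, which also give $U_0\simeq\mathcal M$.

For part 4, Theorem 4.1.2 settles the repulsor and Stark orbits, and Theorem 4.2.2 the oscillating ones. By Lemma 1.3, only the free orbits $V=\gamma$ remain. There, take $W=-s\zeta(x)$ with $0\le\zeta\in C_c^\infty(\R)$ and $\zeta\ne0$. As $s$ runs over $(0,\infty)$, the ground state energy $E$ of $\frac12p^2+W$ takes every negative value. So the eigenvalue $e^{-2\pi i(E+\gamma/2)}$ of $U_W$ covers the circle. \eop

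\end{document}
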